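\documentclass[letterpaper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Weil}{\mathrm{Weil}_{G,H}}
\newcommand{\Perf}{\mathrm{QCoh}_{\mathrm{perf}}}
\newcommand{\shear}{{\mathbin{\mkern-6mu\fatslash}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\kl}{\mathfrak{k}^\vee}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\adj}{adj}

\newtheorem{defn}{Definition}
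\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{The Derived Weil Representation through the Stalk at Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Fu describes the derived Weil category of the dual pair
$(\GL_n,\GL_m)$ by perfect complexes on a Slodowy slice. I give a short proof,
which embeds the generators of both sides into one category of free modules
over a polynomial ring. It also shows, with no extra hypothesis, that the
equivalence respects both derived Hecke actions.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Weil representations}
Over a local field $F$ with ring of integers $\cO$, the Weil representation of
the dual pair $(G,H)=(\GL_n,\GL_m)$ is realized on functions on the space $L_F$
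of $n\times m$ matrices. Its unramified vectors form a module over two Hecke
algebras, and this module governs the unramified theta correspondence. For
$F=k((t))$, replacing functions by sheaves gives the category
\[
\Weil=D_{G_\cO\times H_\cO}(L_F).
\]
The derived Satake categories $\Sat_G$ and $\Sat_H$ act on it. Lysenko
\cite{Ly} compared the two actions of perverse sheaves on the basic object
$\delta$, the constant sheaf on $L_\cO$.

Let $n<m$, and let $S\subset\gl_m$ be the Slodowy slice attached to a principal
$\mathfrak{sl}_2$-triple of $\gl_{m-n}$. It has a natural grading, an action of
$G^\vee=\GL_n$, and a map $\mu\colon S\to\gl_n\times\gl_m$. Write $S^\shear$
for $S$ with its grading read as a cohomological one.

\begin{thm}\label{main}
There is an equivalence
\[
\Weil\simeq\Perf^{G^\vee}(S^\shear)
\]
taking $\delta$ to the structure sheaf. It is an equivalence of module
categories over $\Sat_{G\times H}$, which acts on the coherent side through the
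derived Satake equivalence and $\mu^*$. In particular, it respects the actions
of $\Sat_G$ and $\Sat_H$.
\end{thm}

This is \cite[Theorem 2]{Fu}. There the statement about Hecke actions assumes
that a functor from \cite{Ly} is symmetric monoidal. I do not need that
assumption.

Here is the proof in outline. Both categories have generators indexed by tensor
products $U$ of the standard representations and their duals. To $U$ we attach
a free module $U_R$ over a polynomial ring $R$, with an explicit rational
automorphism $\eps$. On each side, the morphisms between generators are the
matrices $\phi$ over $R$ such that $\eps^{-1}\phi\eps$ is again a matrix over
$R$. For sheaves, $\phi$ is the map on stalks at $0$ and $\eps$ is an Euler
class (Proposition \ref{constructible}). On $S$, the matrix $\phi$ expresses a
morphism in one of two charts and $\eps$ is the transition function
(Proposition \ref{coherent}). On both sides the Hecke action is the tensor
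product over $R$.

\subsection{Relative Langlands duality}
Theorem \ref{main} is a case of the local conjecture of Ben-Zvi, Sakellaridis
and Venkatesh \cite{BZSV}, for the dual spaces $T^*L$ and $\GL_m\times S$; see
also \cite{Na}. Related equivalences are proved in \cite{BFGT} and \cite{Me}.

The proof in \cite{Fu} uses Lysenko's theorem to build a map from functions on
$\gl_m$ to a deequivariantized Ext algebra, and shows that this map factors
through $S$. It then describes the fibers of $S$ over the generic point and two
divisors of the invariant quotient, and makes the comparison by equivariant
localization. None of these steps occurs here, and no result of \cite{Fu} is
used. Besides the formalism of sheaves and Kostant's section, the equivalence
needs only geometric Satake \cite{MV} and parity vanishing on the affine
Grassmannian \cite{Lu}. Derived Satake \cite{BF} enters only for the assertion
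about Hecke actions, whose statement involves it.

\subsection{Connection with Coulomb branches}
The idea of gluing two charts along an Euler class is due to Teleman \cite{Te},
who used it to construct Coulomb branches. Gannon and Webster \cite{GW} refined
his result, and the use of coprime Euler classes in Lemma \ref{exact} is taken
from this line of work. Ginzburg \cite{Gi} extended the gluing to the relative
Langlands dual of a cotangent representation, by recovering the Satake
transform of the ring object of \cite{BFN} from the Coulomb branch and the
action of the universal centralizer. Da Silveira Dias \cite{Di} applied
Ginzburg's description to Rankin--Selberg duality. These two papers are the
closest to this one, and I claim no novelty for describing the dual space by
two charts.

The simplification is to prove the gluing formula directly for morphisms in
$\Weil$, where it comes from one Mayer--Vietoris type sequence. Coulomb
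branches, ring objects, universal centralizers and the pointwise purity theorem
of \cite{Gi} are then unnecessary, and one obtains the category together with
its Hecke action. The last step, formality, is Deligne's weight argument
\cite{De}, used as in \cite{BF} and \cite{CH}.

\section{Definition of the categories}

\subsection{Notations}\label{notations}
The ground field $k$ is algebraically closed, $\cO=k[[t]]$ and $F=k((t))$.
Sheaves have coefficients in $\Lambda=\overline{\mathbb Q}_\ell$, with $\ell$
invertible in $k$, and $D$ denotes the stable $\infty$-category of bounded
constructible complexes. The case $k=\Lambda=\mathbb C$ follows by choosing
$\overline{\mathbb Q}_\ell\cong\mathbb C$ and applying the comparison theorem,
since all our categories are generated by constant sheaves on orbits.

Put $K=G\times H$ and $L=k^n\otimes k^m$. Let $a_i$ and $b_j$ be the weights of
the diagonal torus on $k^n$ and $k^m$. Then $R=H^*_K(\mathrm{pt})$ is the
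polynomial ring on the coefficients of the monic polynomials
\[
f(z)=\prod_{i=1}^n(z-a_i),\qquad g(z)=\prod_{j=1}^m(z+b_j),\qquad \deg z=2.
\]
Let $Q$ be its fraction field. Euler classes are denoted by $e(-)$.

Let $V=\Lambda^n$ and $W=\Lambda^m$, so that $K^\vee=\GL(V)\times\GL(W)$. A
\emph{word} is a formal tensor product, possibly empty, of copies of
$V,V^*,W,W^*$. Every irreducible representation of $K^\vee$, or of $G^\vee$, is
a summand of a word. Objects attached to $V$ and $W$ are extended to words by
tensor products and duals. Invertible maps are extended by tensor products and
inverse transposes.

\begin{defn}\label{C}
Set $V_R=R[z]/(f)$ and $W_R=R[z]/(g)$. Let $\eps_V$ be multiplication by $g$ on
$V_R$, and let $\eps_W$ be multiplication by $(-1)^nf$ on $W_R$. Both are
invertible over $Q$. Thus each word $U$ gives a graded free $R$-module $U_R$
and an automorphism $\eps_U$ of $U_R\otimes_RQ$. Define
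\[
\cC(U,U')=\{\phi\in\Hom_R(U_R,U'_R):\
\eps_{U'}^{-1}\,\phi\,\eps_U\in\Hom_R(U_R,U'_R)\}.
\]
\end{defn}

\subsection{Schr\"odinger model}\label{model}
Let $N_r=t^{-r}L_\cO/t^rL_\cO$ and $N_r^0=L_\cO/t^rL_\cO$. The category $\Weil$
is the colimit of the categories $D_{K_\cO}(N_r)$. The transition functor pulls
back to $t^{-r}L_\cO/t^{r+1}L_\cO$ and extends by zero, so it is fully
faithful. (Inserting the shift $[\dim L]$, as in \cite{Fu}, gives an equivalent
colimit.) The object $\delta$ is the constant sheaf on $N_r^0$.

For $P\in\Sat_K=D_{K_\cO}(\Gr_K)$, the convolution $P*\cF$ is the direct image
of $P\,\widetilde\boxtimes\,\cF$ under $K_F\times^{K_\cO}L_F\to L_F$. We need
it explicitly for $\cF=\delta$. Let $X\subset\Gr_K$ be a closed finite union of
orbits supporting $P$. Choose $r$ such that
$t^rL_\cO\subset\gamma L_\cO\subset t^{-r}L_\cO$ for all $\gamma\in X$. Let
$E\subset X\times N_r$ be the subbundle with fibers $\gamma L_\cO/t^rL_\cO$,
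and write $P_E$ for the pullback of $P$ to $E$. The projection
$\pi\colon E\to N_r$ is proper, and
\begin{equation}\label{conv}
P*\delta=\pi_*P_E.
\end{equation}

\begin{remark}
The lattice model of \cite{Fu} consists of sheaves on $N_r\times N_r^*$ with a
twisted equivariance under $N_r^0\times(N_r^0)^\perp$. It gives the same
category, by the usual change of model (compare \cite{LL}). Indeed, after a
twist by the Artin--Schreier sheaf of the evaluation pairing, such a sheaf
descends to $N_r\times(N_r^0)^*$. Fourier transform in the second factor turns
the remaining condition into equivariance for a translation action of $N_r^0$
on $N_r\times N_r^0$, with quotient $N_r$. The Hecke operators of
$(\GL_n,\GL_m)$ are computed in the Schr\"odinger model in \cite[\S5]{Fu}, and
I take that model as the definition.
\end{remark}

\subsection{Slodowy slice}
Put $d=m-n$ and write $W=V\oplus W_0$, where $W_0$ has basis $w_1,\dots,w_d$.
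Take the $\mathfrak{sl}_2$-triple $(\mathsf e,\mathsf h,\mathsf f)$ in
$\gl(W_0)$ with $\mathsf fw_i=w_{i+1}$ and $\mathsf hw_i=(d+1-2i)w_i$. The
slice $S=\mathsf f+\mathfrak z_{\gl(W)}(\mathsf e)$ consists of the block
matrices
\begin{equation}\label{slice}
y=\begin{pmatrix}x&v\,w_d^*\\ w_1v^*&c\end{pmatrix},\qquad
x\in\gl(V),\quad v\in V,\quad v^*\in V^*,\quad
c\in\mathsf f+\mathfrak z_{\gl(W_0)}(\mathsf e).
\end{equation}
The matrix $c-\mathsf f$ is upper triangular. By Kostant's theorem, the
characteristic polynomial $\chi_c$ identifies the space of these $c$ with the
space of monic polynomials of degree $d$. Let $\mu(y)=(x,y)\in\kl$.

Grade $\cO(S)$ by the action $\tau^2\mathrm{Ad}(\tau^{\mathsf h})$ of
$\tau\in\mathbb G_m$. The entries of $x$ have degree $2$, and those of $v$ and
$v^*$ have degree $d+1$. We regard the polynomial algebra $\cO(S)$ as an
associative dg algebra with zero differential, also when $d+1$ is odd. Then
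$\Perf^{G^\vee}(S^\shear)$ is the thick subcategory of equivariant dg modules
generated by the $U\otimes\cO(S)$, for finite-dimensional representations $U$
of $G^\vee$.

The category $\Perf^{K^\vee}(\kl[2])$ is defined in the same way, with linear
functions in degree $2$. It acts on $\Perf^{G^\vee}(S^\shear)$: one restricts
to the diagonal $G^\vee\subset K^\vee$, regrades by $\mathsf h$, pulls back by
$\mu$ and tensors. The regrading leaves $V$ in degree $0$ and puts $w_i$ in
degree $2i-d-1$, so that $x$ and $y$ are endomorphisms of degree $2$.

\subsection{Normalization}
Let $P_V\in\Sat_K$ be the constant sheaf on the space $\PP^{n-1}\subset\Gr_G$
of lattices $M\supset\cO^n$ with $\dim M/\cO^n=1$. Define $P_W$ on
$\PP^{m-1}\subset\Gr_H$ likewise. In terms of geometric Satake,
$P_V=\IC_V[1-n]$ and $P_W=\IC_W[1-m]$. These objects are dualizable, so each
word $U$ gives an object $P_U$, a shift of $\IC_U$.

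The components of $\Gr_K$ are indexed by the central characters
$(a,b)\in\mathbb Z^2$ of $K^\vee$, with $V$ at $(1,0)$ and $W$ at $(0,1)$. The
usual self-dual Hecke action, which is the one meant in Theorem \ref{main}, is
$*$ followed by the shift $[ma+nb]$. Shifting by an additive function of
$(a,b)$ is a monoidal autoequivalence of $\Sat_K$, so we may move this shift to
the coherent side. Then $P_V$ and $P_W$ act there by tensoring with
$V_S=V\otimes\cO(S)$ and $W_S=W\otimes\cO(S)$, with all degrees raised by
$m+n-1$:
\begin{equation}\label{degrees}
\deg V=m+n-1,\qquad \deg w_i=2(n+i-1).
\end{equation}
Each word now gives a graded module $U_S$, and these modules generate
$\Perf^{G^\vee}(S^\shear)$. All morphisms between them will turn out to be
even, so their tensor product involves no Koszul signs.

\section{Generators}

\begin{prop}\label{generate}
The objects $P_U*\delta$ generate $\Weil$ under shifts, cones and summands.
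\end{prop}
\begin{proof}
The $P_U$ generate $\Sat_K$, since each simple perverse sheaf is a summand of
one of them up to shift. So it is enough to show that the objects $P*\delta$,
for all $P\in\Sat_K$, generate.

For $u\in N_r$, let $M(u)\subset F^n$ be the lattice spanned by $t^r\cO^n$ and
the columns of $u$. By Smith normal form, the $K_\cO$-orbits in $N_r$ are
\[
N^\lambda=\{u: M(u)\in\Gr_G^\lambda\},\qquad
r\ge\lambda_1\ge\dots\ge\lambda_n\ge-r,
\]
where $\Gr_G^\lambda$ is the orbit of $t^\lambda\cO^n$. The stabilizer of $u$
is isomorphic to the set of invertible pairs $(A,B)$ with $Au=uB$. Modulo
$t^{2r}$ this is open in a vector space, hence connected. Therefore
$D_{K_\cO}(N_r)$ is generated by the extensions by zero $\Lambda_{N^\lambda}$
of constant sheaves.

Let $P$ be the extension by zero of the constant sheaf on $\Gr_G^\lambda$. By
\eqref{conv}, the stalk of $P*\delta$ at $u$ is the compactly supported
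cohomology of $\{M\in\Gr_G^\lambda: M\supset M(u)\}$. This set is a point for
$u\in N^\lambda$. For $u\in N^\nu$ with $\nu\ne\lambda$, it is empty unless
$\sum\nu_i>\sum\lambda_i$. Descending induction on $\sum\lambda_i$ now produces
every $\Lambda_{N^\lambda}$.
\end{proof}

\section{The stalk at zero}\label{stalk}

\subsection{Hecke action}
For $\cF\in\Weil$ and $P\in\Sat_K$, put
\[
\Phi(\cF)=H^*_{K_\cO}(\cF|_0),\qquad \HH(P)=H^*_{K_\cO}(\Gr_K,P).
\]
The two $R$-module structures on $\HH(P)$, from the left and right actions of
$K_\cO$ on $K_F$, agree \cite[\S3.1]{BF}. The fiber of
$K_F\times^{K_\cO}L_F\to L_F$ over $0$ is $\Gr_K$. Proper base change therefore
gives $\Phi(P*\delta)=\HH(P)$, and a natural associative K\"unneth map
\begin{equation}\label{kunneth}
\HH(P)\otimes_R\Phi(\cF)\longrightarrow\Phi(P*\cF).
\end{equation}
If $\Phi(\cF)$ is free, then $\cF|_0$ is a sum of shifted constant sheaves, so
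\eqref{kunneth} is an isomorphism. For $\cF=P'*\delta$ this is the usual
monoidal structure of $\HH$.

Let $\mathcal L$ denote the tautological line bundle on $\PP^{n-1}$ or
$\PP^{m-1}$. Put $z=c_1(\mathcal L)$ on the first space and
$z=-c_1(\mathcal L)$ on the second. The projective bundle formula gives
$\HH(P_V)=V_R$ and $\HH(P_W)=W_R$. The duals of $P_V$ and $P_W$ are again
shifted constant sheaves on projective spaces, so they too have free
cohomology. Hence, for every word,
\[
\Phi(P_U*\delta)=\HH(P_U)=U_R.
\]

\subsection{Euler class}
Take $X$, $r$ and $E$ as in \S\ref{model}, and write $N=N_r$, $N^0=N_r^0$. The
class $e(N^0)=e(L)^r$ is a nonzero element of $R$, and the ratio
\[
\eps=e(E)/e(N^0)\in H^*_{K_\cO}(X)\otimes_RQ
\]
does not depend on $r$. It acts on $\HH(P)\otimes_RQ$, naturally in $P$.

\begin{lem}\label{euler}
The action of $\eps$ is compatible with the monoidal structure of $\HH$. On
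$\HH(P_U)\otimes_RQ$ it is the map $\eps_U$ of Definition \ref{C}.
\end{lem}
\begin{proof}
On the convolution space, with points $(\gamma_1,\gamma_2)$, there is an exact
sequence of bundles
\[
0\to t^r\gamma_1L_\cO/t^{2r}L_\cO\to\gamma_1\gamma_2L_\cO/t^{2r}L_\cO
\to\gamma_1\gamma_2L_\cO/t^r\gamma_1L_\cO\to0.
\]
Its outer terms are the bundles $E$ of the two factors. So $\eps$ pulls back to
$\eps\otimes\eps$, which is the first claim. A monoidal natural transformation
acts on a dual by the inverse transpose, so it remains to treat $V$ and $W$. On
$\PP^{n-1}$ we have $E/N^0=\mathcal L\otimes k^m$, with Euler class
$\prod(z+b_j)=g$. On $\PP^{m-1}$ we have $E/N^0=k^n\otimes\mathcal L$, with
Euler class $\prod(a_i-z)=(-1)^nf$.
\end{proof}

\subsection{Morphisms}
Put $E'=X\times N^0$. For a closed $K_\cO$-stable subset $Y\subset X\times N$,
let $h(Y)$ be the equivariant cohomology of $P\boxtimes\Lambda_N$ with supports
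in $Y$. If $Y$ is a subbundle, the Thom isomorphism identifies $h(Y)$ with
$\HH(P)$ up to an even shift. For subbundles $Y\subset Y'$, the map
$h(Y)\to h(Y')$ then becomes multiplication by $e(Y'/Y)$.

\begin{lem}\label{exact}
For $P=P_U$, the following complex is exact. Its maps enlarge supports, and the
last one takes the difference.
\[
0\to h(E\cap E')\to h(E)\oplus h(E')\to h(X\times N).
\]
\end{lem}
\begin{proof}
Call $P\in D_{K_\cO}(X)$ good if this complex is exact and its terms vanish in
odd degrees. An extension of two good objects is good, because by parity the
long exact sequences break up into a short exact sequence of complexes.

Let $j_\lambda\colon\Gr_K^\lambda\to X$ be the inclusions of the orbits. The
object $P_U$ is an iterated extension of the $j_{\lambda*}j_\lambda^!P_U$.
Parity vanishing \cite{Lu} says that the cohomology sheaves of
$j_\lambda^!\IC_\nu$, which are constant, lie in degrees congruent to
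$\dim\Gr_K^\nu$ modulo $2$. On the component $(a,b)$ this dimension is
congruent to $(n-1)a+(m-1)b$, and $P_U=\IC_U[-(n-1)a-(m-1)b]$. So $P_U$ is an
iterated extension of even shifts of the $j_{\lambda*}\Lambda$, and it suffices
to show that $P=j_{\lambda*}\Lambda$ is good.

For this $P$, smooth base change lets us replace $X$ by $\Gr_K^\lambda$. Over
one orbit, $E\cap E'$ and $E+E'$ are subbundles. Restriction to the point
$t^\lambda$ identifies $R_\lambda=H^*_{K_\cO}(\Gr_K^\lambda)$ with a polynomial
subring of $\Lambda[a_i,b_j]$, the invariants of the stabilizer of $\lambda$ in
the Weyl group. The complex becomes
\[
0\to R_\lambda\xrightarrow{(e_+,\,e_-)}R_\lambda\oplus R_\lambda
\xrightarrow{e_0\cdot(e_-,\,-e_+)}R_\lambda,
\]
where $e_+=e(E/(E\cap E'))$, $e_-=e(E'/(E\cap E'))$ and $e_0=e(N/(E+E'))$. All
three are products of weights $\chi=a_i+b_j$ of $L$, hence nonzero. Only
weights with $\langle\chi,\lambda\rangle<0$ occur in $e_+$, and only weights
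with $\langle\chi,\lambda\rangle>0$ occur in $e_-$. Distinct weights of $L$ are
not proportional. So $e_+$ and $e_-$ are coprime, and the complex is exact.
\end{proof}

\begin{prop}\label{constructible}
The functor $\Phi$ induces isomorphisms
$\Ext^*(P_U*\delta,P_{U'}*\delta)\cong\cC(U,U')$.
\end{prop}
\begin{proof}
First let $U$ be empty, and put $P=P_{U'}$. By \eqref{conv},
$\Ext^*(\delta,P*\delta)$ is the cohomology of $P_E$ with supports in
$\pi^{-1}(N^0)=E\cap E'$. The map $\Phi$ forgets supports and restricts to the
zero section of $E$. Under the Thom isomorphism for $E$, this is the map
$h(E\cap E')\to h(E)\cong\HH(P)$. By Lemma \ref{exact}, it is the first
projection from
\[
\{(p,p')\in\HH(P)^2:\ e(N/E)\,p=e(N/N^0)\,p'\}.
\]
Now $e(N/E)\,e(E)=e(N)=e(N/N^0)\,e(N^0)$ is a nonzero element of $R$. Thus
$e(N/E)$ is invertible over $Q$, and the equation says $p=\eps p'$. Since
$\HH(P)$ is free and $\eps$ is invertible over $Q$, the projection is
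injective. By Lemma \ref{euler} its image is
$U'_R\cap\eps_{U'}U'_R=\cC(U,U')$.

For general $U$, duality gives
$\Ext^*(P_U*\delta,P_{U'}*\delta)=\Ext^*(\delta,P_{U^*\otimes U'}*\delta)$. By
\eqref{kunneth}, $\Phi$ carries this to the duality isomorphism
$\Hom_R(U_R,U'_R)=\HH(P_{U^*\otimes U'})$. By Lemma \ref{euler}, $\eps$ acts
here by $\phi\mapsto\eps_{U'}\phi\,\eps_U^{-1}$. So the first case gives the
result.
\end{proof}

\section{Linear algebra}\label{linear}

\subsection{Two charts}
Map $S$ to $\Spec R$ by $f=\chi_x$ and $g=\chi_y$. Let $\adj$ denote the
adjugate matrix.

\begin{lem}\label{schur}
On $S$ we have
\[
v^*\adj(z-x)\,v=f\chi_c-g,\qquad w_d^*\adj(z-y)\,w_1=f.
\]
\end{lem}
\begin{proof}
Put $s=v^*(z-x)^{-1}v$. The Schur complement of the block $z-x$ in $z-y$ is
$z-c-s\,w_1w_d^*$. Its $(1,d)$ cofactor is $1$, because $c-\mathsf f$ is upper
triangular. So its determinant is $\chi_c-s$, and the $(d,1)$ entry of its
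inverse is $(\chi_c-s)^{-1}$. This says that $g=f\cdot(\chi_c-s)$ and
$w_d^*(z-y)^{-1}w_1=f/g$.
\end{proof}

Let $S^+\subset S$ be the open set where $v$ is a cyclic vector for $x$, and
$S^-$ the open set where $v^*$ is a cyclic covector.

\begin{lem}\label{charts}
Both $S^+$ and $S^-$ are trivial $G^\vee$-torsors over $\Spec R$. The
complement of $S^+\cup S^-$ in $S$ has codimension at least $2$.
\end{lem}
\begin{proof}
On $S^+$, a unique element of $G^\vee$ takes $v,xv,\dots,x^{n-1}v$ to the
standard basis. It takes $x$ to the companion matrix of $f$. With $(x,v)$ in
this form, the linear map $v^*\mapsto v^*\adj(z-x)v$ is injective, since
expanding $(z-x)^{-1}$ in $1/z$ recovers all $v^*x^iv$. So it is an isomorphism
onto the polynomials of degree less than $n$. By Lemma \ref{schur}, division of
$g$ by $f$ with remainder determines $c$ and $v^*$ uniquely, as regular
functions of $(f,g)$. Hence $S^+\cong G^\vee\times\Spec R$. For $S^-$, exchange
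$v$ and $v^*$.

The nonregular $x$ form a subset of codimension at least $3$. For regular $x$,
the noncyclic $v$ and the noncyclic $v^*$ form proper closed subsets of $V$ and
$V^*$. This proves the last claim.
\end{proof}

\subsection{Transition function}
For $U=V,W$, define $G^\vee$-equivariant maps
$\alpha_U\colon U_S\to U_R\otimes_R\cO(S)$, and $\beta_U$ in the opposite
direction, by
\begin{align*}
\alpha_V(u)&=v^*\adj(z-x)\,u, & \beta_V(p(z))&=-p(x)\,v,\\
\alpha_W(u)&=w_d^*\adj(z-y)\,u, & \beta_W(p(z))&=(-1)^np(y)\,w_1.
\end{align*}

\begin{lem}\label{transition}
The maps $\alpha_V$ and $\alpha_W$ have degree $0$, intertwine $x$ and $y$ with
$z$, and are invertible on $S^-$. The maps $\beta_V$ and $\beta_W$ are
invertible on $S^+$. Moreover $\alpha_U\beta_U=\eps_U$ for $U=V,W$.
\end{lem}
\begin{proof}
By \eqref{degrees}, the functionals $v^*$ and $w_d^*$ have degrees $2-2n$ and
$2-2m$. The two adjugates have the opposite degrees. The intertwining follows
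from $\adj(z-x)(z-x)=f$ and $\adj(z-y)(z-y)=g$. Hence $\alpha_U\beta_U$
commutes with $z$, so it is multiplication by its value at $1$. By Lemma
\ref{schur}, this value is $g$ in $V_R$ and $(-1)^nf$ in $W_R$.

The map $\beta_V$ is invertible where $v$ is cyclic for $x$, and $\beta_W$
where $w_1$ is cyclic for $y$. By \eqref{slice}, a $y$-stable subspace
containing $w_1$ contains in turn $w_2,\dots,w_d,v,xv,x^2v,\dots$. So both maps
are invertible on $S^+$. Expansion in $1/z$ shows that $\alpha_V$ is invertible
where $v^*$ is cyclic for $x$, and $\alpha_W$ where $w_d^*$ is cyclic for $y$.
A $y$-stable subspace of $W^*$ containing $w_d^*$ contains in turn
$w_{d-1}^*,\dots,w_1^*,v^*,v^*x,\dots$. So both maps are invertible on $S^-$.
\end{proof}

For every word $U$ we thus get a trivialization $\alpha_U$ of $U_S$ on $S^-$
and a trivialization $\beta_U$ on $S^+$, with $\alpha_U\beta_U=\eps_U$ on the
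overlap.

\begin{prop}\label{coherent}
The rule $\Psi(\psi)=\alpha_{U'}\psi\,\alpha_U^{-1}$ gives graded isomorphisms
\[
\Hom_{\cO(S)}(U_S,U'_S)^{G^\vee}\cong\cC(U,U'),
\]
compatible with composition and tensor products.
\end{prop}
\begin{proof}
Since $S$ is an affine space, Lemma \ref{charts} and Hartogs' theorem show that
an equivariant map $\psi$ is the same as a pair of equivariant maps, on $S^-$
and on $S^+$, which agree on the overlap. The ring of invariant functions on
each chart is $R$. So these two maps have the form
$\alpha_{U'}^{-1}\phi\,\alpha_U$ and $\beta_{U'}\phi'\beta_U^{-1}$, for unique
$\phi,\phi'\in\Hom_R(U_R,U'_R)$. They agree exactly when
$\phi'=\eps_{U'}^{-1}\phi\,\eps_U$. The compatibilities are clear from the
formula for $\Psi$, and degrees are preserved by Lemma \ref{transition}.
\end{proof}

\section{The equivalence}
Consider four dg categories, each with the words as objects. In $\cA$ and $\cM$
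the morphisms are $\RHom(P_U,P_{U'})$ and $\RHom(P_U*\delta,P_{U'}*\delta)$. In
$\cA^\vee$ they are the $K^\vee$-equivariant polynomial maps
$\kl\to\Hom(U,U')$, and in $\cM^\vee$ the $G^\vee$-equivariant maps
$U_S\to U'_S$, both with zero differential. The categories $\cA$ and $\cA^\vee$
are monoidal, and $\cM$ and $\cM^\vee$ are modules over them.

\subsection{Compatibility of the actions}
A morphism $\theta$ of $\cA^\vee$ can be evaluated at the pair of operators $z$
on $V_R$ and $W_R$. This gives $\kappa(\theta)\colon U_R\to U'_R$. The functor
$\kappa$ is restriction to the companion matrices, that is, to a Kostant
section. It is faithful because their conjugates are dense. We use derived
Satake in the following form.

\begin{thm}[{Bezrukavnikov--Finkelberg \cite[Theorems 4 and 5, \S6]{BF}}]
\label{satake}
Geometric Satake extends to an isomorphism of graded monoidal categories
$H^*\cA\cong\cA^\vee$, under which the monoidal functor $\HH$ becomes $\kappa$.
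\end{thm}

The paper \cite{BF} is written for semisimple groups; this is the standard
reductive version, recalled for $\GL_n$ in \cite[\S1.1]{BFGT}. We have
identified $\kl$ with its dual by the invariant form for which the tautological
endomorphisms of $V$ and $W$ correspond to the Chern classes $z$. It is the
trace form, up to a sign on each factor; compare \cite[\S5]{YZ}.

\begin{prop}\label{graded}
There is an isomorphism $H^*\cM\cong\cM^\vee$ of graded module categories over
$H^*\cA\cong\cA^\vee$.
\end{prop}
\begin{proof}
Propositions \ref{constructible} and \ref{coherent} identify both categories
with $\cC$. On the first side, a morphism $\theta$ acts by
$\phi\mapsto\HH(\theta)\otimes\phi$, by \eqref{kunneth}. On the second it acts
by $\phi\mapsto\Psi(\mu^*\theta)\otimes\phi$. Since $\theta$ is
$K^\vee$-equivariant and $(\alpha_V,\alpha_W)$ conjugates $(x,y)$ to $(z,z)$,
we have $\Psi(\mu^*\theta)=\kappa(\theta)$. This equals $\HH(\theta)$ by
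Theorem \ref{satake}. On both sides the associativity and unit constraints are
those of $\otimes_R$.
\end{proof}

\subsection{Formality}

\begin{lem}\label{pure}
Let $q\in\Lambda^\times$ have infinite order. Let $\cP$ be the symmetric
monoidal $\infty$-category of complexes of vector spaces $C$ with an
automorphism $\sigma$, such that $H^{\mathrm{odd}}(C)=0$ and $\sigma=q^i$ on
$H^{2i}(C)$. Then $H^*$ is a symmetric monoidal equivalence from $\cP$ to the
ordinary category of evenly graded vector spaces. Its inverse equips a graded
space with the zero differential.
\end{lem}
\begin{proof}
The mapping complex from $C$ to $C'$ is the fiber of $\sigma-1$ on
$\RHom_\Lambda(C,C')$. On cohomology, $\sigma-1$ is zero in degree $0$ and
invertible in all other degrees. So the fiber has no cohomology in negative
degrees, and its $H^0$ is the space of degree-preserving maps $H^*C\to H^*C'$.
Thus $H^*$ is fully faithful. Taking the zero differential, with $\sigma=q^i$
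in degree $2i$, is a symmetric monoidal section of it.
\end{proof}

\begin{prop}\label{formal}
The pair $(\cA,\cM)$, as a monoidal dg category with a module category, is
equivalent to $(H^*\cA,H^*\cM)$.
\end{prop}
\begin{proof}
If $k$ has positive characteristic, let $\sigma$ be its Frobenius automorphism.
Otherwise, let $\sigma$ be an extension to $k$ of a Frobenius element of
$\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ at a prime other than $\ell$. In
both cases $\sigma$ acts on $H^2(\PP^1)$ by a scalar $q$ of infinite order.

Our spaces, the convolution diagrams, and the sheaves $\delta,P_V,P_W$ and
their duals are defined over the prime field. So $\sigma$ acts on the pair
$(\cA,\cM)$ and fixes the objects. In other words, the pair is enriched in
complexes with an automorphism.

The rings $R$, $V_R$ and $W_R$ are generated by Chern classes, so $\sigma$ acts
on them by $q^i$ in degree $2i$. The same then holds for each
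$\Hom_R(U_R,U'_R)$. The morphism spaces of $H^*\cM$ and $H^*\cA$ embed
$\sigma$-equivariantly in these spaces, by Proposition \ref{constructible} and
Theorem \ref{satake}. Hence the pair is enriched in $\cP$. Lemma \ref{pure}
replaces it, with all its compositions, products and coherences, by its
cohomology.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{graded} and \ref{formal} give
$(\cA,\cM)\simeq(\cA^\vee,\cM^\vee)$. Pass to idempotent-complete stable hulls.
The first entries give the monoidal equivalence
$\Sat_K\simeq\Perf^{K^\vee}(\kl[2])$. This is the derived Satake equivalence,
which is constructed in \cite[\S6]{BF} from Theorem \ref{satake} by the same
splitting into Frobenius weights. The category $\Weil$ is idempotent complete,
since it has a bounded t-structure, so by Proposition \ref{generate} it is the
hull of $\cM$. The second entries therefore give an equivalence of module
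categories $\Weil\simeq\Perf^{G^\vee}(S^\shear)$. The empty word corresponds to
$\delta$ on one side and to $\cO(S)$ on the other.
\end{proof}

\begin{remark}
The proof also covers $m=n$, a case which \cite{Fu} attributes to T.-H.~Chen
and J.~Wang. Take $S=\gl(V)\times V\times V^*$ with coordinates of degrees
$2,1,1$, and put $W=V$ and $y=x+vv^*$. In Section \ref{linear}, replace
$w_1,w_d^*,\chi_c$ by $v,v^*,1$. Both expressions in Lemma \ref{schur} then
equal $f-g$, so we still have $\alpha_U\beta_U=\eps_U$. Each of $v$ and $v^*$
is cyclic for $y$ exactly when it is cyclic for $x$. Nothing else changes.
\end{remark}

\end{document}
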